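\documentclass[aps,pra,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{One-Piece Gates for Universal Fault-Tolerant Quantum Computing on the Shortest Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Code concatenation provides a universal set of fault-tolerant gates in which every gate is a unitary circuit followed by error correction. The non-uniform version of this approach [arXiv:1605.07007] needs 49 or 47 qubits per logical qubit to tolerate one fault. In this paper we show that the second level of encoding can be removed if the code blocks are decoded jointly. Three layers of physical $CCZ$ gates implement a logical $CCZ$ on the bare 7-qubit Steane code and tolerate any single fault, without ancillas, magic states, gauge fixing or intermediate error correction. The bare 5-qubit code also has such a gate if three other data blocks, whose contents are preserved, lend some of their qubits as flags. With many such blocks, codes of 11, 17 and 29 qubits tolerate two, three and five faults. The length 7 is optimal for CSS codes, and the lengths 5, 11, 17 and 29 are optimal for all codes. When the blocks must be decoded separately, a non-uniform concatenation of the Steane code with a repetition code needs only 19 qubits.
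\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A long quantum computation can succeed only if its data are stored in an error-correcting code and processed by circuits that remain reliable when some of their components fail \cite{shor,agp}. Transversal gates have this property automatically, because they never couple two qubits of one code block. However, they cannot form a universal set on a code that detects single-qubit errors \cite{eastin}. The missing gate is usually supplied by magic state distillation (MSD) \cite{bravyi}, gauge fixing \cite{paetznick} or code switching \cite{anderson}. These methods need ancillary states or measurements in the course of a logical gate.

Jochym-O'Connor and Laflamme \cite{jochym} showed that unitary circuits on a fixed code are enough. They concatenated the Steane code \cite{steane} with the 15-qubit Reed-Muller code and obtained a 105-qubit code on which every gate of a universal set tolerates one fault. Nikahd, Sedighi and Saheb Zamani \cite{nikahd} observed that only three outer qubits need the second level of encoding. This gives 49 qubits for the Steane code and 47 for the 5-qubit code \cite{five}. Their later variants have as few as 23 qubits, but bring back MSD or intermediate error correction \cite{nikahd2}. Recently, Dua \emph{et al.} \cite{dua} found codes, such as a $[[37,1,7]]$ code, with universal sets of depth-one gates that tolerate a fault. Qian \emph{et al.} \cite{qian} gave a family of much longer codes in which the number of tolerated faults grows.

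Shorter codes are reached by the pieceable fault tolerance of Yoder, Takagi and Chuang \cite{ytc}, which interrupts a non-transversal circuit to correct errors. Their controlled-controlled-$Z$ ($CCZ$) gate needs one interruption on the Steane code and three on the 5-qubit code \cite{ytc,takagi}. Flag-based constructions rely on measured ancillas \cite{chao,anker}. The closest earlier result to ours is Yoder's $CCZ$ gate on the 9-qubit Bacon-Shor code \cite{yoder}. It has 27 physical gates and no interruption, and its final recovery decodes the three blocks jointly and may apply $CZ$ gates. It works in one gauge only, which has to be restored by measurements after a Hadamard gate. To our knowledge, no shorter code was known to have a universal set of uninterrupted fault-tolerant gates.

In this paper, we show that the shortest possible codes have such a set. With the same kind of recovery as in \cite{yoder}, the Steane code has an uninterrupted $CCZ$ of depth three (Theorem~\ref{thm:steane}). The 5-qubit code has one that borrows qubits from three other data blocks (Theorem~\ref{thm:five}). With more borrowed qubits, the minimum length is also reached for two, three and five faults (Theorem~\ref{thm:general}). Finally, with the block-by-block recovery used in \cite{jochym,nikahd}, the length falls from 47 to 19 (Theorem~\ref{thm:nineteen}).

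Several of our tools are taken from earlier work. Round-robin circuits, constant stabilizers and the treatment of propagated errors as erasures come from \cite{ytc}. Recovery with $CZ$ gates and the distribution of $CCZ$ gates over a repetition code come from \cite{yoder}. We use flags in the sense of Chao and Reichardt \cite{chao}. Reichardt let syndrome qubits flag one another and used a second code block in place of extra qubits for error correction \cite{reichardt}. The borrowing of qubits in an unknown state goes back to \cite{barenco}.

\section{\label{sec:proposed}One-piece non-transversal gates}

In a concatenated code, the second level absorbs the errors that spread through a non-transversal gate. In the proposed approach, the circuit is instead arranged so that the final syndrome shows how an error has spread.

A \emph{location} is a physical gate on at most three qubits or an idle step of one qubit, including the steps at the input and at the output. A \emph{fault} applies an arbitrary operator to the qubits of a location immediately after it. A physical $CCZ$ may be compiled into one- and two-qubit gates on its own three qubits, since a fault in one of these is a fault of the $CCZ$.

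Following the terminology of \cite{ytc}, a \emph{one-piece gate} is a unitary circuit $U$ that acts only on the qubits of some code blocks and preserves their joint code space. It \emph{tolerates $t$ faults} if one recovery channel, applied after $U$, restores the ideal output for every encoded input and every set of at most $t$ faults. Its effective distance, in the sense of \cite{nikahd}, is then at least $2t+1$. The recovery may depend on $U$ and may act jointly on the blocks. By linearity it suffices to consider Pauli faults. If $\Pi$ is the projector onto the code space and $U_F$ is the circuit with the Pauli faults $F$, a recovery exists exactly when
\begin{equation}\label{eq:kl}
\Pi U_F^\dagger U_{F'}\Pi\propto\Pi
\end{equation}
for all $F$ and $F'$ with at most $t$ faults each \cite{kl}.

A block on which $U$ acts as the logical identity is called a \emph{spectator}. It holds arbitrary data, possibly entangled with the other blocks. Faults on a spectator count toward $t$, and its data must be recovered too. Thus any other logical qubit of a computation can serve as a spectator.

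For Pauli operators $P,Q,R\in\{X,Y,Z\}$ on three different logical qubits, let
\[
\Gamma(P,Q,R)=I-\tfrac14(I-P)(I-Q)(I-R),
\]
so that $\Gamma(Z,Z,Z)=CCZ$. These gates and the transversal Pauli gates form a universal set. Indeed, the product of $\Gamma(P,Q,Z)$ with its conjugate by $X$ on the third qubit is $I-\frac12(I-P)(I-Q)$. For $P=Z$ this gives controlled-$X$, controlled-$Y$ and controlled-$Z$, whose product is the phase gate $S$. For $P=X$ the same product is $HSH$. Hence the Clifford group is generated, and together with $CCZ$ it is dense in the unitary group up to phase \cite{nebe}.

Consider an $[[n,1,d]]$ stabilizer code and a logical Pauli operator of weight $d$. As in \cite{nikahd}, a local Clifford change of basis turns this operator into a product $\overline Z$ of $d$ physical $Z$'s. We call these $d$ qubits \emph{active} and the others \emph{passive}. The \emph{round-robin} circuit applies a $CCZ$ to each of the $d^3$ triples of active qubits, one from each of three blocks. It implements the logical $CCZ$, because a logical bit is the parity of the active bits. A stabilizer is \emph{constant} if it has no $X$ or $Y$ on an active qubit. The \emph{$X$ part} of a Pauli operator is the set of qubits on which it is $X$ or $Y$, and $X$ parts are added modulo two. A code is \emph{pure} if every non-identity element of its normalizer has weight at least $d$.

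\begin{theorem}\label{thm:general}
Let a pure $[[n,1,d]]$ stabilizer code with $d=2t+1$ be given, and let the logical operators $P,Q,R$ have representatives of weight $d$. Then $\Gamma(P,Q,R)$ has a one-piece implementation with $O(n^3d^5)$ spectators that tolerates $t$ faults.

For $t=1,2,3,5$ there is a code of length $6t-1$ with a universal set of one-piece gates that tolerate $t$ faults, and no shorter code has such a set.
\end{theorem}

\begin{proof}
After a local change of basis in each block, the gate is $CCZ$. We call its three blocks the main blocks.

\emph{The circuit.} Apply the round-robin gates $M_1,\dots,M_{d^3}$ one at a time, with $2t+1$ \emph{rounds} between any two consecutive gates. A round consists of one \emph{check} for each generator of the constant stabilizers of each main block, performed in sequence.

The check of $g=p_1\cdots p_w$, where the $p_r$ are single-qubit Paulis with the sign absorbed, uses a \emph{control} qubit $h$. It applies $p_1,\dots,p_w$ in turn, each controlled by $h$. These gates divide the whole wire of $h$ into $w+1$ \emph{gaps}. For every pair of gaps take $2t+1$ \emph{guard} qubits, and couple each of them to $h$ by one $CZ$ in each of the two gaps. Every control and every guard is borrowed from a different spectator, which gives the stated count.

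Without faults the $CZ$ gates cancel. A check is then a controlled-$g$, which is the identity on the code space. Each of its gates commutes with all diagonal operators on the active qubits. Therefore the circuit implements the logical $CCZ$.

\emph{Propagation.} Let $F$ and $F'$ be as in Eq.~(\ref{eq:kl}), and let $G$ be their location-by-location product. It has at most $2t$ faults. Move all faults to the end of the circuit, using $M_kX^e=X^eM_k(e)$ with $M_k(e)=X^eM_kX^e$. This gives, up to a phase,
\begin{equation}\label{eq:O}
\Pi U_F^\dagger U_{F'}\Pi=\Pi\,E D_1\cdots D_{d^3}\,\Pi .
\end{equation}
Here $E$ is the Pauli operator obtained by propagating $G$ through the checks alone. Also $D_k=M_k(e)M_k(e')$, where $e+e'$ is the total $X$ part, on the active qubits, of the faults of $G$ at or after $M_k$. Thus $D_k$ is diagonal and is supported on the qubits of $M_k$. It acts trivially on a given block unless $e+e'$ is nonzero in another block.

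The $D_k$ commute with the constant stabilizers and with the stabilizers of the spectators. We may assume that $E$ does too, since otherwise (\ref{eq:O}) vanishes. On a spectator $E$ has weight at most $2t$, because faults on its unborrowed qubits do not spread and an error on its borrowed qubit requires a further fault. By purity, $E$ is trivial on every spectator.

\emph{Errors added by a check.} Let $\xi\in\{0,1\}$ be the $X$ part of the propagating error on $h$. Call a gap \emph{quiet} if no idle step or guard coupling of $h$ in it is faulty, so that $\xi$ is constant there. For two quiet gaps, one of their $2t+1$ guards is touched by no fault. This guard ends with a $Z$ error unless the two gaps have the same $\xi$. Hence all quiet gaps share one value $\xi_0$, and we put $\xi_0=0$ if there are none.

The $r$th gate adds $p_r^{\xi}$ to the error on the main block. We drop the overall factor $g^{\xi_0}$, which commutes with the later checks and is absorbed by $\Pi$. Then $p_r$ is added only if the preceding gap is not quiet, and we \emph{charge} it to one fault in that gap. A fault that acts directly on a main block is charged its own error there. Now $E$ is the product of the charged errors. A faulty $M_k$ is charged only on its own three qubits, and every other fault is charged on at most one qubit.

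\emph{Intervals.} Regard a fault on a control or a guard as occurring during its check. Between $M_k$ and $M_{k+1}$ choose a round without faults. Its controls end without error, so the error accumulated before this round commutes with the constant stabilizers. The chosen rounds cut the circuit into intervals, of which the $k$th contains $M_k$. An \emph{increment} is the product of the errors charged on one main block in one interval. Every increment commutes with the constant stabilizers.

Call an increment \emph{light} if it is a product of $Z$'s on active qubits, and \emph{heavy} otherwise. Up to phase, the constant stabilizers are the Paulis that commute with the normalizer and with every active $Z$. By symplectic duality, an increment $J$ is therefore a normalizer element $L$ times a product of active $Z$'s. If $J$ is heavy, neither $L$ nor $L\overline Z$ is the identity, so both have weight at least $d$. Let $J$ be $X$ or $Y$ on $x$ active qubits and nontrivial on $y$ passive qubits. Adding the two weights gives
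\[
2x+2y+(d-x)\ge 2d,
\]
and hence $x+y\ge t+1$. So a heavy increment needs $t+1$ faults. Two increments share at most one fault, namely a faulty $M_k$. As $G$ has at most $2t$ faults, at most one increment is heavy.

\emph{Counting.} Let $\mathsf A$ be a main block such that all increments of the other two are light. Suppose that $D_k$ acts on $\mathsf A$. Then $e+e'$ is nonzero in another block. The later increments of that block contribute no $X$ part, so some fault in the $k$th interval acts directly on that block. This fault is either at $M_k$ or is charged nothing in $\mathsf A$. In both cases we can assign to it the qubit of $M_k$ in $\mathsf A$. Each fault now accounts for at most one qubit of $\mathsf A$, so $O=ED_1\cdots D_{d^3}$ acts on at most $2t<d$ qubits of $\mathsf A$.

If no increment is heavy, this holds for all three main blocks, and $\Pi O\Pi\propto\Pi$. Otherwise it holds for the block with the heavy increment. Every Pauli term of $O$ is then nontrivial and of weight less than $d$ on that block, so $\Pi O\Pi=0$ by purity. This proves Eq.~(\ref{eq:kl}).

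\emph{The codes.} For $t=1,2,3,5$ there is a $[[6t,0,2t+2]]$ stabilizer code. Deleting one qubit gives a pure $[[6t-1,1,2t+1]]$ code whose non-identity stabilizers have weight at least $2t+2$ \cite{crss}. If a logical Pauli had no representative of weight $2t+1$, adding it to the stabilizer would give a $[[6t-1,0]]$ code of distance at least $2t+2$. Such a code has distance at most $2t+1$ \cite{rainsSD,crss}. Hence all the gates $\Gamma(P,Q,R)$ are available. Conversely, a gate that tolerates $t$ faults requires a code that corrects $t$ errors, and a code of length $n$ corrects at most $\lfloor(n+1)/6\rfloor$ errors \cite{rains}.
\end{proof}

The general construction uses many spectators. For one fault there are much smaller circuits with explicit recoveries. They are described in the following, and their proofs do not depend on Theorem~\ref{thm:general}.

\subsection{\label{sec:ec}Error correction procedure}

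The recoveries for the Steane and 5-qubit codes below begin by measuring stabilizers that commute with all the $CCZ$ gates. Every Pauli fault gives definite outcomes for these. If all of them are $+1$, the output error is a Pauli operator. In general, the recovery identifies a product of Pauli and $CZ$ gates whose removal leaves an error that an ordinary syndrome measurement can correct.

These recoveries can be used with noisy components. Measure the stabilizer generators one at a time with verified cat states \cite{shor}, starting with those just mentioned. If all outcomes are $+1$, do nothing. At the first outcome $-1$, stop and run the full recovery.

Suppose that there is one fault in total. If it is in the gate or its input, the later steps are perfect. The measurements then do not disturb the state produced by a Pauli fault, and the error is removed. If the fault is in the measurements, it leaves at most one single-qubit error. This error either remains or is removed by the recovery, since it is also a fault at the output of the gate. In every case at most one single-qubit error is left, as is required of a gate in the framework of \cite{agp}. The $CZ$ corrections need no protection of their own, because they are executed only after a fault.

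\subsection{One-piece $CCZ$ gate on the Steane code}

Label the seven qubits by the nonzero elements of $\mathbb F_8\cong\mathbb F_2^3$. Qubit $i\in\mathbb Z_7$ has the label $\alpha^i$, where $\alpha^3=\alpha+1$. The logical state $|\bar a\rangle$ is the uniform superposition of the words
\[
a(x)=\bar a+\mathbf a\cdot x,\qquad \mathbf a\in\mathbb F_2^3 .
\]
The syndrome of an $X$ or a $Z$ error is the label of its qubit. The Clifford group is transversal on this code, so only $CCZ$ is needed.

\begin{lemma}\label{lem:trace}
Let $\pi$ be an invertible linear map of $\mathbb F_2^3$ with trace zero. For any words $a,b,c$ of the above form,
\begin{multline}\label{eq:trace}
\sum_{x\ne0}\big[a(\pi x)b(x)c(x)+a(x)b(\pi x)c(x)\\
+a(x)b(x)c(\pi x)\big]=\bar a\bar b\bar c \pmod 2 .
\end{multline}
\end{lemma}

\begin{proof}
The sum of a polynomial of degree at most three over $\mathbb F_2^3$ is its coefficient of $x_1x_2x_3$. For $a(x)b(x)c(x)$ this coefficient is $\det(\mathbf a,\mathbf b,\mathbf c)$. Removing the term $x=0$ gives
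\[
\sum_{x\ne0}a(x)b(x)c(x)=\bar a\bar b\bar c+\det(\mathbf a,\mathbf b,\mathbf c).
\]
Replacing $a(x)$ by $a(\pi x)$ replaces $\mathbf a$ by $\pi^T\mathbf a$. The three determinants that arise in (\ref{eq:trace}) add up to the coefficient of $\epsilon$ in $\det(I+\epsilon\pi^T)\det(\mathbf a,\mathbf b,\mathbf c)$. This is $\operatorname{tr}(\pi)\det(\mathbf a,\mathbf b,\mathbf c)=0$, and $3\bar a\bar b\bar c=\bar a\bar b\bar c$ remains.
\end{proof}

We write $a_i,b_i,c_i$ for the qubits of the three blocks.

\begin{theorem}\label{thm:steane}
The three layers of physical $CCZ$ gates on the triples
\begin{equation}\label{eq:steane}
(a_{i+1},b_i,c_i),\quad (a_i,b_{i+1},c_i),\quad (a_i,b_i,c_{i+1}),
\end{equation}
with $i\in\mathbb Z_7$, implement the logical $CCZ$ on the Steane code and tolerate one fault. Hence this code has a universal set of one-piece gates that tolerate one fault and use no spectators.
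\end{theorem}

\begin{proof}
Multiplication by $\alpha$ has the characteristic polynomial $\lambda^3+\lambda+1$ and therefore trace zero. Lemma~\ref{lem:trace} gives the logical action.

A Pauli fault acts on at most one qubit of each block. Let $e$ be its $X$ part. The later gates add only diagonal errors, so the $Z$-type stabilizers reveal $e$. There are three cases.

If $e$ is empty, each block has at most one $Z$ error, which is corrected as usual.

If $e$ is one qubit, with index $i$, apply $X$ to it. The remaining error is diagonal and is supported on the three gates that contain this qubit. By (\ref{eq:steane}), all qubits of these gates have index $i-1$, $i$ or $i+1$. The labels $\alpha^{i-1},\alpha^i,\alpha^{i+1}$ are linearly independent. In each block, the eight products of $Z$'s on these three qubits therefore have different syndromes. Measuring the $X$-type stabilizers projects onto one such product in each block and identifies it.

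If $e$ has two or three qubits, the fault is in a gate containing $e$. In the three layers, the index differences between blocks $(a,b)$, $(a,c)$ and $(b,c)$ are
\[
(1,-1,0),\qquad(1,0,-1),\qquad(0,1,-1),
\]
respectively. Thus two qubits lie in at most one common gate, and $e$ determines the faulty gate. Each qubit of $e$ has left a $CZ$ on the other two qubits of each later gate containing it. Undo these $CZ$ errors, of which there are at most six, and the $X$ errors. At most one $Z$ error per block remains.
\end{proof}

No CSS code of distance three has fewer than seven qubits \cite{shaw}, so this length is optimal among CSS codes. The circuit has 21 physical $CCZ$ gates, the same number as the two-piece circuit of \cite{ytc,takagi}. An $X$ error in it does reach three qubits of each other block. It remains correctable because three consecutive qubits never support a logical $Z$.

\subsection{Non-uniform concatenation of the Steane and repetition codes}

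Another choice of $\pi$ gives a code that needs neither joint decoding nor $CZ$ corrections. Leave qubit $0$ of the Steane code unencoded, and encode each of the other six by $|0\rangle\mapsto|000\rangle$, $|1\rangle\mapsto|111\rangle$. We call the seven resulting groups of qubits inner blocks.

\begin{theorem}\label{thm:nineteen}
On this 19-qubit code, the gates $H$, $S$, $CNOT$ and $CCZ$ have one-piece implementations that tolerate one fault. The recovery is the same for all of them, acts on each code block separately and applies only Pauli corrections. The $CCZ$ consists of disjoint physical $CCZ$ gates, each with one qubit in each block. No shorter concatenation of the Steane code with bit-flip repetition codes has a $CCZ$ of this form.
\end{theorem}

\begin{proof}
The recovery decodes the repetition codes and then the Steane code. The first step turns any error within one inner block into an error on one Steane qubit, and the second corrects it.

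Each Clifford gate is transversal on the Steane code and is applied to every inner block separately. For $H$, we undo the repetition encoding with two $CNOT$ gates, apply $H$, and encode again. A fault stays within one inner block of each code block.

For $CCZ$, take $\pi(x)=x^2$. This map cyclically permutes the basis $\alpha^3,\alpha^6,\alpha^5$, so its trace is zero. Its only nonzero fixed point is $x=1$, where the three terms of (\ref{eq:trace}) coincide and reduce to one. This leaves 19 gates. In each block, qubit $0$ lies in one of them and every other qubit lies in three. We let those three gates use the three different qubits of the repetition code. The 19 gates are then disjoint, and a fault affects at most one qubit per code block.

For the last claim, a code of length $n$ with such a gate gives a list of $N\le n$ triples $(x,y,z)$ with $\sum a(x)b(y)c(z)=\bar a\bar b\bar c$. The words of weight three are the seven lines of the Fano plane. They and the all-ones word have logical value one. For any weights $w$ on the points, with total $W$, the weights of the lines satisfy
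\begin{equation}\label{eq:fano}
\sum_L w(L)=3W,\qquad \sum_{L\ni x}w(L)=2w(x)+W .
\end{equation}
Take $a$ and $b$ to be lines $L$ and $L'$. The triples with $x\in L$ and $y\in L'$ satisfy $\sum c(z)=\bar c$, so there are at least three of them. Apply (\ref{eq:fano}) to the second coordinate of the triples with $x\in L$. Their number $m(L)$ is at least 7, with equality only if every $y$ occurs exactly once among them. Taking $b$ and $c$ to be all ones shows that $m(L)$ is odd.

Hence $3N=\sum_Lm(L)$ is odd and at least 49. If $N<19$, then $N=17$, one line has $m=9$, and the other six have $m=7$. By (\ref{eq:fano}), each of the four points off the first line is the first coordinate of exactly two triples. Any two of these points lie on a line with $m=7$. The eight triples therefore have eight different values of $y$, which is impossible.
\end{proof}

\subsection{One-piece $CCZ$ gate on the 5-qubit code}

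Name the qubits $0,1,2,u,v$, and take the stabilizer generators
\begin{align*}
g_0&=IZZXX,& s_0&=ZXYXI,\\
g_1&=-ZIZYY,& s_1&=YZXYI.
\end{align*}
Put $g_2=g_0g_1=ZZIZZ$, $\overline Z=ZZZII$ and $\overline X=XXXII$. The syndromes of the single-qubit errors, in the order $g_0,g_1,s_0,s_1$, are
\[
\begin{array}{c|ccccc}
 &0&1&2&u&v\\\hline
X&0111&1001&1110&0101&0100\\
Y&0110&1011&1101&1010&1000\\
Z&0001&0010&0011&1111&1100
\end{array}
\]
They are all different, so this is a $[[5,1,3]]$ code. In particular, it corrects any error on two known qubits.

Let $K$ be the Clifford gate with $X\mapsto Y\mapsto Z\mapsto X$. The gate $K^{\otimes3}\otimes K^\dagger\otimes K$ maps $g_0,g_1,s_0,s_1$ to $s_0g_1,s_1g_2,s_0s_1,s_0$ up to signs, which a Pauli gate can repair. The result is a transversal gate that permutes the logical Paulis cyclically up to sign. Conjugating $CCZ$ by it and by Paulis gives every $\Gamma(P,Q,R)$, so again only $CCZ$ is needed.

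We first split the round-robin circuit on the active qubits $0,1,2$ into three parts. For $p\in\mathbb Z_3$, arrange the nine active qubits in the cycle
\[
a_0,\ b_p,\ c_{-p},\ a_1,\ b_{1+p},\ c_{1-p},\ a_2,\ b_{2+p},\ c_{2-p}.
\]
Let $R_p$ consist of the $CCZ$ gates on the nine triples of consecutive qubits, in any fixed order. Their indices have the forms $(i,i+p,i-p)$, $(i+1,i+p,i-p)$ and $(i+1,i+1+p,i-p)$. The sum of the indices determines the form, and the first two indices then determine $i$ and $p$. Thus $R_0$, $R_1$ and $R_2$ contain each of the 27 gates once.

\begin{lemma}\label{lem:cycle}
Consider a Pauli fault on active qubits within $R_p$, or directly before or after it, with nonempty $X$ part $e$. If $p$ and $e$ are known, the resulting error on the three main blocks is correctable.
\end{lemma}

\begin{proof}
Undo the $X$ errors and the known $CZ$ and $Z$ errors that they produce in the later parts. What remains is supported on the gates of $R_p$ that meet $e$. If $e$ is one qubit or two neighbors in the cycle, these gates cover at most six consecutive qubits. These are at most two known qubits in each block. Otherwise only one gate of $R_p$ contains $e$, so the faulty gate is known. All propagated errors can then be undone, leaving at most one $Z$ per block.
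\end{proof}

The spectators record $p$. We use three of them, numbered $i=0,1,2$. Qubits $0$, $1$ and $u$ of spectator $i$ serve as the \emph{flag} $h_i$ of the first, second and third main block, respectively. For a main block, let $[i,q]$ be the gate that applies the factor of $g_i$ on qubit $q$, controlled by the flag $h_i$ of that block. The sign of $g_1$ is included in $[1,v]$. The circuit consists of the following steps, read from left to right, where the flag gates are applied to each main block:
\begin{equation}\label{eq:five}
\begin{array}{ll}
1.&R_0\\
2.&[2,0]\ [2,1]\ [1,2]\\
3.&[0,u]\ [0,v]\ [1,u]\ [1,v]\ [2,u]\ [2,v]\\
4.&R_1\\
5.&[1,0]\ [0,1]\ [0,2]\\
6.&R_2
\end{array}
\end{equation}
Each active qubit meets one flag between consecutive parts. The flags reach each active qubit in decreasing order of their index, and the passive qubits in increasing order.

\begin{theorem}\label{thm:five}
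Circuit (\ref{eq:five}) implements the logical $CCZ$ on the 5-qubit code with three spectators and tolerates one fault. Hence, on six or more logical qubits, this code has a universal set of one-piece gates that tolerate one fault.
\end{theorem}

\begin{proof}
Write $\sigma_0,\sigma_1,\sigma_2$ for $X,Y,Z$. The pair $[i,u][i,v]$ is a controlled $\sigma_i\otimes\sigma_i$. These pairs commute with one another and with all other gates of the circuit. The circuit is therefore the round-robin circuit times nine controlled-$g_i$ gates, and the latter are the identity on the code space.

Say that a Pauli error on a block has \emph{class} $j$ if it commutes with $g_j$ but not with the other two $g$'s. It has \emph{trivial class} if it commutes with all three. The single-qubit errors of class $j$ are $X$ and $Y$ on qubit $j$, and $\sigma_j$ on $u$ or $v$. The active $Z$'s have trivial class, so the diagonal errors created by $CCZ$ gates do not change the class. A flag is \emph{marked} if it ends with a $Z$ error.

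The recovery first measures the classes of the main blocks and the full syndromes of the spectators.

\emph{Case 1: two or three classes are nontrivial.} The fault is in a $CCZ$ gate, and the classes give its $X$ part $e$. Each spectator carries only $Z$ errors on its qubits $0,1,u$. Their syndromes are linearly independent, so we learn which flags are marked. An $X$ error that arises in $R_p$ marks $2-p$ flags of its block. Thus $p$ is known, and Lemma~\ref{lem:cycle} applies.

In the remaining cases, the fault reaches the flags of at most one main block. Each spectator then has at most one single-qubit error, which is identified and corrected.

\emph{Case 2: at most one class is nontrivial, and no flag has an $X$ or $Y$ error.} The flag gates propagate nothing into the main blocks. If all classes are trivial, each main block has at most one $Z$ error. If a block has class $j$, its own error is a single-qubit Pauli, which we identify by measuring its $s_0$ and $s_1$. If this error is on $u$ or $v$, the main blocks have no other error. If it is on qubit $j$, the number of marked flags gives $p$ as in Case 1, and Lemma~\ref{lem:cycle} applies. This includes a fault of $[i,j]$ that also puts $Z$ on $h_i$, because that fault equals an error on qubit $j$ just before the gate.

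\emph{Case 3: the flag $h_i$ of some block has an $X$ or $Y$ error.} A fault on the idle flag can be moved to an adjacent gate, so we may assume that the fault is at a gate $[i,q]$. The block carries a Pauli error on $q$, times the factors of $g_i$ applied after $[i,q]$. The other main blocks are affected only if $q$ is active and the error on it is $X$ or $Y$. In that event the class is $q$, and $q\ne i$. If $q$ is active and the error on it is $I$ or $Z$, the class is trivial.

If the class is trivial, the error on $u,v$ is $I\otimes I$ or $\sigma_i\otimes\sigma_i$. Modulo $g_i$, the whole error then lies on the two active qubits other than $i$, and it is correctable.

If the class is $i$, then $q$ is passive. If it is $j\ne i$, then $q$ is passive or $q=j$. Let $k$ be the index different from $i$ and $j$. When $q=j$, the flag $h_k$ is marked exactly if $[k,j]$ follows $[i,j]$, that is, if $k<i$. A later error $\sigma_i\otimes\sigma_i$ does not change this, since it commutes with $[k,u][k,v]$. When $q$ is passive, the error on $u,v$ has class $j$ and anticommutes with $\sigma_k\otimes\sigma_k$. Then $h_k$ is marked exactly if $k>i$. Hence $h_k$ distinguishes the two possibilities.

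If $q$ is passive, the error is a known product of active $Z$'s times an error on $u,v$, which is correctable. If $q=j$, the faulty gate and its $X$ part are known. We undo all propagated errors, and at most a $Z$ on qubit $j$ remains.
\end{proof}

\section{\label{sec:discussion}Discussion}

Table~\ref{tab:comparison} compares the proposed codes with earlier ones. As in \cite{jochym,nikahd}, the lengths do not include the ancillas for syndrome measurement between gates. The 19-qubit code improves on the 47- and 49-qubit codes under the same rules. The Steane code improves on the Bacon-Shor scheme under its rules, with 7 qubits instead of 9, 21 physical $CCZ$ gates instead of 27, and no gauge to restore. The 5-qubit circuit has 27 $CCZ$ gates and 36 two-qubit Clifford gates. Its six blocks together contain 30 qubits, fewer than one block of the 47-qubit code.

\begin{table*}
\caption{\label{tab:comparison}Universal gate sets without MSD. The recovery is called separate if every code block is decoded on its own.}
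\begin{tabular}{|l|l|l|l|l|l|}
\hline
method & \# qubits & faults tolerated & intermediate correction or gauge fixing & recovery & spectators\\\hline
uniform concatenation \cite{jochym} & 105 & 1 & no & separate & 0\\
non-uniform concatenation \cite{nikahd} & 49, 47 & 1 & no & separate & 0\\
depth-one layers \cite{dua} & e.g.\ 37 & 1 & no & separate & 0\\
Bacon-Shor \cite{yoder} & 9 & 1 & gauge fixing & joint & 0\\
pieceable \cite{ytc} & 7, 5 & 1 & intermediate correction & joint & 0\\\hline
Theorem~\ref{thm:nineteen} & 19 & 1 & no & separate & 0\\
Theorem~\ref{thm:steane} & 7 & 1 & no & joint & 0\\
Theorem~\ref{thm:five} & 5 & 1 & no & joint & 3\\
Theorem~\ref{thm:general} & 11, 17, 29 & 2, 3, 5 & no & joint & $O(n^3d^5)$\\\hline
\end{tabular}
\end{table*}

In the concatenated schemes, the effective distance is smaller than the overall distance. To tolerate $t$ faults, the method of \cite{nikahd} encodes at least $2t+1$ outer qubits in a code that corrects $t$ errors, so its length is at least $(2t+1)(6t-1)$. For the codes of Theorem~\ref{thm:general} the two distances coincide. There is no conflict with the Eastin-Knill theorem, because each proposed gate set contains a non-transversal gate and errors are corrected between gates.

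These savings have costs. The 19-qubit code has overall distance three, whereas the 49-qubit code has overall distance five and so protects stored data better. Joint recovery needs a decoder adapted to the gate. The number of spectators in Theorem~\ref{thm:general} is very large, so its lengths apply only to large registers. For $t>1$ we have proved that an ideal recovery exists, which determines the effective distance, but the noisy procedure of Sec.~\ref{sec:ec} covers only one fault. We have not estimated logical error rates or thresholds.

\section{\label{sec:conclusion}Conclusion}

In this paper, universal sets of unitary fault-tolerant gates were constructed on the bare Steane and 5-qubit codes, with no error correction inside a gate. For one fault, the number of qubits per logical qubit falls from 47 to 19 with separate decoding, to 7 with joint decoding, and to the minimum of 5 with three spectators. With more spectators, the minimum lengths for two, three and five faults are also attained. Without spectators, the shortest code for one fault has 5, 6 or 7 qubits, and deciding which remains open. It would also be useful to find spectator-free circuits like (\ref{eq:steane}) for short codes of larger distance.

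\end{document}
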